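\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Blow-up profiles for a critically strong weighted reaction:
a short proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the backward self-similar solutions of
$$
\partial_tu=\partial_{xx}(u^m)+|x|^{\sigma}u^p,\qquad x\in\real,
$$
with $0<p<1$, $m+p=2$ and $\sigma>2$. Iagar and S\'anchez showed, by
studying a three-dimensional dynamical system, that the interface points
of the profiles fill exactly an explicit interval $(0,\xi_{max}]$. We give
a short proof of this theorem, based on two explicit barriers and one
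application of Schauder's fixed point theorem. We then show that a profile
is determined by its interface point, and we recover the classification of
the profiles near the origin with explicit ranges of $\sigma$.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+|x|^{\sigma}u^p,\qquad (x,t)\in\real\times(0,T),
\end{equation}
where, throughout, $1<m<2$, $p=2-m$ and $\sigma>2$. Our aim is to
construct its self-similar blow-up solutions directly from the equation of
the profiles.

For $p>1$ and no weight, the role of self-similar solutions in blow-up is
explained in \cite{S4}. For $p<1$ and no weight, de Pablo and V\'azquez
\cite{dPV90,dPV91} found that the propagation of supports depends on the
sign of $m+p-2$. The weighted equation was studied by Iagar and S\'anchez,
first for $m+p\neq2$ in \cite{IS20} and then for $m+p=2$ in \cite{IS}.
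Together with Mu\~noz, they extended the results to every dimension in
\cite{IMS}. These three works rely on a phase space analysis, and we know
of no other approach to the theorems below.

\bigskip

\noindent\textbf{Main results.} The function
\begin{equation}\label{SSform}
u(x,t)=(T-t)^{-\alpha}f(|x|(T-t)^{\beta}),\qquad
\beta=\frac{2}{\sigma-2},\quad \alpha=\frac{1+2\beta}{m-1},
\end{equation}
solves \eqref{eq1} when its profile $f\geq0$ solves
\begin{equation}\label{ODE}
(f^m)''-\alpha f+\beta\xi f'+\xi^{\sigma}f^p=0,\qquad \xi\geq0.
\end{equation}
To allow for zeros of $f$, we ask that $f^m\in C^1$ and read \eqref{ODE}
in the divergence form \eqref{flux} below. The profiles we obtain turn out
to be classical solutions on all of $[0,\infty)$; see the Remark after
Lemma \ref{lem.bounds}. The following terminology comes from \cite{IS}.

\begin{definition}\label{def1}
A solution $f$ of \eqref{ODE} is a \textbf{good profile} if
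$(f^m)'(0)=0$, that is, if either $f(0)>0$ and $f'(0)=0$, or
$f(0)=(f^m)'(0)=0$. It has an \textbf{interface} at $\xi_0>0$ if it is
positive in a left neighborhood of $\xi_0$ and
$f(\xi_0)=(f^m)'(\xi_0)=0$.
\end{definition}

Our main purpose is a new proof of \cite[Theorem 1.2]{IS}. Set
$$
\xi_{max}=\xi_{max}(\sigma):=\left(\frac{\beta^2}{4m}\right)^{1/(\sigma-2)}.
$$

\begin{theorem}\label{th.exist}
Let $\xi_0>0$. A good profile with interface at $\xi_0$ exists if and only
if $\xi_0\leq\xi_{max}$.
\end{theorem}

\noindent\textbf{The calculation behind Theorem \ref{th.exist}.} It is
observed formally in \cite{IS} that, at an interface, the slope of the
pressure $g=mf^{m-1}/(m-1)$ should be a root of the polynomial
\begin{equation}\label{poly}
y\longmapsto y^2+\beta\xi y+m\xi^{\sigma},
\end{equation}
whose roots are real exactly when $\xi\leq\xi_{max}$. Our starting point
is that the same calculation also gives existence. The polynomial is
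smallest at $y=-\beta\xi/2$, and the parabola $\beta(\xi_0^2-\xi^2)/4$,
which has this slope, is a supersolution on the whole of $(0,\xi_0)$. We
solve a boundary value problem below this parabola. The solution is then
forced to have zero flux at $\xi_0$.

\medskip

\noindent\textbf{Classification of the profiles.} Three behaviors as
$\xi\to0$ are identified in \cite{IS}:
\begin{itemize}
\item[(A)] $f(0)>0$ and $f'(0)=0$;
\item[(B)] $f(\xi)\sim\left[\frac{m-1}{2m(m+1)}\right]^{1/(m-1)}
\xi^{2/(m-1)}$, that is, $g(\xi)\sim\frac{\xi^2}{2(m+1)}$;
\item[(C)] $f(\xi)\sim K\xi^{\alpha/\beta}$ for some $K>0$, where
$\alpha/\beta=(\sigma+2)/(m-p)$.
\end{itemize}
In case (C), \eqref{SSform} gives $u(x,t)\leq C|x|^{\alpha/\beta}$ while
$\|u(t)\|_\infty\to\infty$, so blow-up takes place only at space infinity.
Comparison arguments also yield the classification in
\cite[Theorem 1.3]{IS}, in the following form.

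\begin{theorem}\label{th.class}
For each $\xi_0\in(0,\xi_{max}]$, the good profile with interface at
$\xi_0$ is unique and has one of the behaviors {\rm(A)}, {\rm(B)},
{\rm(C)}. Moreover:
\begin{itemize}
\item[(a)] For every $\sigma>2$, it has behavior {\rm(C)} if
$\xi_0^{\sigma-2}<1/(8m(m+1))$.
\item[(b)] For every $\sigma\in(2,14/5]$, all three behaviors occur.
\item[(c)] There is a smallest exponent $\sigma_*>2$ for which the profile
with interface at $\xi_{max}$ has behavior {\rm(B)}. For every
$\xi_0\in(0,\xi_{max}(\sigma_*)]$ there is $\sigma\in(2,\sigma_*]$ for
which a good profile with interface at $\xi_0$ and behavior {\rm(B)}
exists.
\item[(d)] For $\sigma>2+\sqrt{8(m+1)}$, only behavior {\rm(C)} occurs.
\end{itemize}
\end{theorem}

The statement of (c) in \cite{IS} does not say at which exponent
$\xi_{max}$ is evaluated. We use $\sigma_*$, the exponent appearing in the
proof given there; the final Remark shows that an arbitrary exponent is
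not admissible. Part (d), with a non-explicit threshold, is in \cite{IMS}.
We have not found the uniqueness or the explicit thresholds in the
literature.

\medskip

\noindent\textbf{A comment on the techniques.} The proof of Theorem
\ref{th.exist} in \cite{IS} requires the analysis of a curve of
non-hyperbolic equilibria and of the critical points at infinity, a
shooting along stable manifolds, and a separate center manifold argument
for $\xi_0=\xi_{max}$. Our proof is contained in Sections \ref{sec.bar}
and \ref{sec.exist} and treats all $\xi_0\leq\xi_{max}$ at once. The only
result it quotes is Schauder's theorem \cite[Theorem 11.1]{GT}: \emph{a
continuous map of a nonempty compact convex subset of a Banach space into
itself has a fixed point}. Section \ref{sec.class} is needed only for
Theorem \ref{th.class} and for the regularity mentioned above.

The tools are classical. Truncation between a lower and an upper solution
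is a standard device \cite{DH}, and integral equations have long been used
to handle the degeneracy of porous medium profiles \cite{AP,GK}. The slope
$-\beta\xi/2$ and the roots of \eqref{poly} correspond to a plane and a
parabolic cylinder that serve as barriers for orbits in
\cite[Section 3]{IS}.

\section{The pressure equation and the barriers}\label{sec.bar}

In divergence form, \eqref{ODE} reads
\begin{equation}\label{flux}
w'=R(\xi,f),\qquad w:=(f^m)'+\beta\xi f,\qquad
R(\xi,f):=(\alpha+\beta)f-\xi^{\sigma}f^p.
\end{equation}
If $f$ is any positive $C^2$ function and $g=mf^{m-1}/(m-1)$ is its
pressure, then $(f^m)'=fg'$, $f'=f^pg'/m$ and $f=(m-1)f^pg/m$. Therefore
\begin{equation}\label{link}
\big((f^m)'+\beta\xi f\big)'-R(\xi,f)=\frac{f^p}{m}\,Lg,
\end{equation}
where
\begin{equation}\label{L}
Lg:=(m-1)g\,(g''-\alpha)+(g')^2+\beta\xi g'+m\xi^{\sigma}.
\end{equation}

\begin{lemma}\label{lem.bar}
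Let $0<\xi_0\leq\xi_{max}$ and
$$
g_+(\xi)=\frac{\beta}{4}(\xi_0^2-\xi^2),\qquad
g_-(\xi)=\varepsilon\xi^{\sigma}g_+(\xi).
$$
If $\varepsilon>0$ is small, then $0<g_-\leq g_+$ and
$Lg_+\leq0\leq Lg_-$ on $(0,\xi_0)$.
\end{lemma}

\begin{proof}
By the definition of $\xi_{max}$,
$$
Lg_+=-(m-1)\Big(\alpha+\frac{\beta}{2}\Big)g_+
+\xi^2\Big(m\xi^{\sigma-2}-\frac{\beta^2}{4}\Big)\leq0.
$$
Let $\varphi=\xi^{\sigma}g_+$. On $(0,\xi_0)$, the functions $\varphi$ and
$\xi\varphi'$ are $O(\xi^{\sigma})$, and $\varphi\varphi''$ is
$O(\xi^{2\sigma-2})$, hence also $O(\xi^{\sigma})$. Thus
$Lg_-\geq(m-C\varepsilon)\xi^{\sigma}$ for $\varepsilon\leq1$, and it
suffices to take $\varepsilon\leq\min\{1,m/C,\xi_0^{-\sigma}\}$.
\end{proof}

We write $f_\pm$ for the functions with pressures $g_\pm$. Since $f_\pm^m$
is a constant multiple of $g_\pm^{m/(m-1)}$, we have
\begin{equation}\label{ends}
f_\pm^m\in C^1[0,\xi_0],\qquad
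(f_\pm^m)'(0)=0,\qquad f_\pm^m(\xi_0)=(f_\pm^m)'(\xi_0)=0.
\end{equation}

\section{Existence and localization of the interfaces}\label{sec.exist}

We begin with the construction of the profiles.

\begin{proposition}\label{prop.exist}
For $0<\xi_0\leq\xi_{max}$ there is a good profile $f$ with interface at
$\xi_0$ such that $f_-\leq f\leq f_+$ on $[0,\xi_0]$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A fixed point.} For $v\in C[0,\xi_0]$ define
$$
f_v=\big(\max\{f_-^m,\min\{v,f_+^m\}\}\big)^{1/m},
$$
$$
(\mathcal Tv)(\xi)=\int_{\xi}^{\xi_0}
\Big(\beta sf_v(s)-\int_0^sR(r,f_v(r))\,dr\Big)ds.
$$
The map $\mathcal T$ is continuous on $C[0,\xi_0]$. Since
$0\leq f_v\leq f_+$, the outer integrand is bounded by a constant $M$
independent of $v$. So $\mathcal T$ takes its values in the compact convex
set of $M$-Lipschitz functions vanishing at $\xi_0$, and Schauder's
theorem gives a fixed point $v$. With $f=f_v$, we obtain
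$v\in C^1[0,\xi_0]$ and
\begin{equation}\label{fix}
v'(\xi)+\beta\xi f(\xi)=\int_0^{\xi}R(r,f(r))\,dr,\qquad
v'(0)=0,\qquad v(\xi_0)=0.
\end{equation}

\step{Step 2. The truncation is inactive.} The function $d=v-f_+^m$
satisfies $d'(0)=d(\xi_0)=0$. Suppose that it has a positive maximum at
$\xi_1\in[0,\xi_0)$. Then $d'(\xi_1)=0$, also if $\xi_1=0$. Let $\xi_2$ be
the first zero of $d$ after $\xi_1$. On $(\xi_1,\xi_2)$ we have $f=f_+$,
so \eqref{fix} and \eqref{link} give
$$
d''=-\frac{f_+^p}{m}\,Lg_+\geq0.
$$
Hence $d(\xi_2)\geq d(\xi_1)>0$, which is absurd. The same argument
applies to $d=f_-^m-v$, for which $d''=f_-^pLg_-/m\geq0$ at the points of
$(0,\xi_0)$ where $d>0$. Thus $f_-^m\leq v\leq f_+^m$, that is, $v=f^m$.

\step{Step 3. The interface.} Now \eqref{fix} says that $f$ solves
\eqref{flux} and that $(f^m)'(0)=0$. On $(0,\xi_0)$ we have $f\geq f_->0$,
so $f$ is a classical solution there. Finally, $0\leq f^m\leq f_+^m$ and
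\eqref{ends} force $f(\xi_0)=(f^m)'(\xi_0)=0$. Extended by zero, $f$ is
the required profile.
\end{proof}

The obstruction beyond $\xi_{max}$ is local.

\begin{proposition}\label{prop.non}
No solution of \eqref{ODE} has an interface at a point $\xi_0>\xi_{max}$.
\end{proposition}

\begin{proof}
Suppose that $f$ has one. We work in a small left neighborhood of $\xi_0$,
where $f$ is positive and small. As $p<1$, we have $w'=R(\xi,f)<0$ there.
Since $w(\xi_0)=0$, it follows that $w=f\,(g'+\beta\xi)>0$, whence
\begin{equation}\label{below}
g'>-\beta\xi_0.
\end{equation}
Because $\xi_0>\xi_{max}$, there is $c>0$ with
$(\beta\xi_0+c)^2<4m\xi_0^{\sigma}$. Since $g(\xi_0)=0$, the polynomial
$$
y\longmapsto y^2+(\beta\xi+c)y+m\xi^{\sigma}-(m-1)\alpha g(\xi)
$$
has negative discriminant for $\xi$ near $\xi_0$, and so it is positive.
Taking $y=g'(\xi)$ and using $Lg=0$, we find $(m-1)gg''<cg'$. This means
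that $(m-1)g'-c\ln g$ is decreasing. As $\ln g\to-\infty$ at $\xi_0$, we
get $g'\to-\infty$, against \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
Combine Propositions \ref{prop.exist} and \ref{prop.non}.
\end{proof}

\section{Uniqueness and classification of the profiles}\label{sec.class}

In this section $f$ is an arbitrary good profile with interface at
$\xi_0$, so that $\xi_0\leq\xi_{max}$, and $g$ is its pressure.

\begin{lemma}\label{lem.bounds}
The profile $f$ is positive on $(0,\xi_0)$ and vanishes on
$[\xi_0,\infty)$. On $(0,\xi_0)$,
\begin{equation}\label{bounds}
-\frac{\beta\xi}{2}<g'\leq\alpha\xi,\qquad g''<\alpha.
\end{equation}
\end{lemma}

\begin{proof}
If $f(\xi_1)=0$ with $\xi_1>0$, then $w(\xi_1)=0$, as $f^m$ has a minimum
there, and $w'\leq0$ nearby. Hence $(f^m)'\leq w\leq0$ just to the right
of $\xi_1$, and $f$ vanishes there too. By continuation $f=0$ on
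$[\xi_1,\infty)$, which proves the first assertion.

On $(0,\xi_0)$, the larger root of \eqref{poly},
$$
q(\xi)=-\frac{2m\xi^{\sigma-1}}{\beta+\sqrt{\beta^2-4m\xi^{\sigma-2}}}
\in\Big(-\frac{\beta\xi}{2},0\Big),
$$
is decreasing. Wherever $g'=q$, the equation $Lg=0$ gives $g''=\alpha>q'$.
So if $g'\leq q$ at some point, then $g'<q<0$ everywhere to its left. In
that case $g(0)>0$, hence $g'(0)=0$ and $g''(0)=\alpha>0$, a
contradiction. Thus $g'>q$, the polynomial \eqref{poly} is positive at
$y=g'$, and $Lg=0$ gives $g''<\alpha$.

Suppose finally that $g'(\xi_1)>\alpha\xi_1$. Since $g'-\alpha\xi$
decreases, $f$ is increasing on $(0,\xi_1)$. Integrating \eqref{flux}
gives $w(\xi_1)\leq(\alpha+\beta)\xi_1f(\xi_1)$, that is,
$g'(\xi_1)\leq\alpha\xi_1$, again a contradiction.
\end{proof}

\noindent\textbf{Remark.} By \eqref{bounds}, $g\in C^1[0,\xi_0)$ with
$g'(0)=0$, and $f'=f^pg'/m$ tends to zero at both ends of $(0,\xi_0)$.
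Hence $f\in C^1[0,\infty)$ and, by \eqref{flux}, $f^m\in C^2[0,\infty)$.
So \eqref{ODE} holds classically at every point.

\medskip

The bound $g''<\alpha$ is what makes a comparison principle available.

\begin{lemma}\label{lem.comp}
Let $g_1,g_2\in C[0,\xi_1]\cap C^1[0,\xi_1)\cap C^2(0,\xi_1)$ be
nonnegative, with $g_1'(0)=g_2'(0)=0$ and $g_1(\xi_1)\leq g_2(\xi_1)$. If
$Lg_1\geq0\geq Lg_2$ and $g_2''<\alpha$ on $(0,\xi_1)$, then
$g_1\leq g_2$.
\end{lemma}

\begin{proof}
Otherwise $d=g_1-g_2$ has a positive maximum at some $\xi_2\in[0,\xi_1)$,
where $d'(\xi_2)=0$ and $g_1(\xi_2)>0$. Just to the right of $\xi_2$, the
inequality $Lg_1\geq Lg_2$ gives
$$
(m-1)g_1d''+(g_1'+g_2'+\beta\xi)d'\geq(m-1)(\alpha-g_2'')d>0.
$$
Thus $d''+bd'>0$ with $b$ continuous up to $\xi_2$. An integrating factor
shows that $d'>0$ there, which contradicts maximality.
\end{proof}

Let $\Omega=\{(\sigma,\xi_0):\sigma>2,\ 0<\xi_0\leq\xi_{max}(\sigma)\}$.

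\begin{proposition}\label{prop.uniq}
Each $(\sigma,\xi_0)\in\Omega$ determines a unique good profile with
interface at $\xi_0$. This profile is nondecreasing with respect to
$\xi_0$ and depends continuously on $(\sigma,\xi_0)$ in the uniform norm.
\end{proposition}

\begin{proof}
Uniqueness and monotonicity follow from Lemmas \ref{lem.bounds} and
\ref{lem.comp}, applied to two profiles up to the smaller of their
interface points. In particular, every profile is the one built in
Proposition \ref{prop.exist}. Along a sequence converging in $\Omega$, the
constants $\varepsilon$ and $M$ of that construction can be kept fixed, so
the profiles are precompact in the uniform norm. Any limit satisfies
$f^m=\mathcal T(f^m)$ and lies between the barriers for the limiting
parameters. It is therefore the unique profile with those parameters.
\end{proof}

We turn to the behavior at the origin.

\begin{proposition}\label{prop.three}
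If $f(0)=0$, then $f$ has behavior {\rm(B)} or {\rm(C)}.
\end{proposition}

\begin{proof}
\textbf{Step 1. The ratio $g/\xi^2$ tends to $1/(2(m+1))$ or to $0$.}
Put $k=2/(m-1)$, $F=\xi^{-k}f$, $V=F^m$, and let dots denote derivatives
with respect to $\tau=\ln\xi$. Then \eqref{ODE} becomes
\begin{equation}\label{osc}
\ddot V+(2k+3)\dot V+\beta\dot F+\Phi'(V)=-e^{(\sigma-2)\tau}F^p,
\end{equation}
where $\Phi$ is a primitive of $(k+1)(k+2)V-V^{1/m}/(m-1)$. By
\eqref{bounds}, $F$ and $\dot F=F^pg'/(m\xi)-kF$ stay bounded as
$\tau\to-\infty$. So do $\dot V$ and, by \eqref{osc}, $\ddot V$. The
bounded energy $W=\dot V^2/2+\Phi(V)$ satisfies
$$
\dot W=-(2k+3)\dot V^2-\beta\dot F\dot V-e^{(\sigma-2)\tau}F^p\dot V.
$$
Here $\dot F\dot V\geq0$, and the last term is integrable at $-\infty$.
Hence $W$ has a limit and $\dot V$ is square integrable at $-\infty$.
Since $\ddot V$ is bounded, $\dot V\to0$. Thus $\Phi(V)$ converges, and as
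$\Phi$ is constant on no interval, $V$ has a limit $\ell$. The bounded
function $\dot V+(2k+3)V+\beta F$ has derivative tending to
$-\Phi'(\ell)$, so $\Phi'(\ell)=0$. This means that $F^{m-1}$ tends either
to $(m-1)/(2m(m+1))$, which is (B), or to $0$.

\step{Step 2. If $g=o(\xi^2)$, then {\rm(C)} holds.} For $0<\delta<1$ and
small $\xi$, the bound $g''<\alpha$ gives
$$
0\leq g(\xi\pm\delta\xi)\leq
g(\xi)\pm\delta\xi g'(\xi)+\frac{\alpha}{2}\delta^2\xi^2.
$$
As $\delta$ is arbitrary, $g'=o(\xi)$. Let $a=\alpha/\beta$,
$\nu=(\sigma-2)/2$, $y=\xi^{-a}f$ and
$$
E=\beta\xi^{-a}f+\xi^{-a-1}(f^m)'+(a+1)\xi^{-a-2}f^m=(\beta+o(1))\,y.
$$
From \eqref{ODE} and $a(m-1)=\nu+2$ we obtain
$$
E'=-\xi^{\nu-1}\big[y^p+(a+1)(a+2)y^m\big]<0,
$$
so $E(0^+)\in(0,\infty]$. In particular $y$ is bounded away from zero near
the origin, and $(E^{1-m})'\leq C\xi^{\nu-1}$ there. If $E(0^+)=\infty$,
integration gives $E^{1-m}\leq C\xi^{\nu}$. Then
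$f^{m-1}=\xi^{\nu+2}y^{m-1}\geq c\,\xi^2$ with $c>0$, which contradicts
$g=o(\xi^2)$. Hence $y$ has a finite positive limit, which is (C).
\end{proof}

Two more explicit barriers distinguish between the three behaviors.

\begin{lemma}\label{lem.test}
Let $\eta=1/(4(m+1))$.
\begin{itemize}
\item[(i)] The profile has behavior {\rm(C)} if and only if there is
$\xi_1>0$ such that $m\xi_1^{\sigma-2}<\eta/2$ and
$g(\xi_1)<\eta\xi_1^2$.
\item[(ii)] The profile has behavior {\rm(A)} if
\begin{equation}\label{testA}
16m\xi_0^{\sigma-2}\geq(m-1)(\sigma^2-\sigma+2)+4(\sigma+1).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) In case (C) we have $g=o(\xi^2)$, so any small $\xi_1$ will do.
Conversely,
$$
L(\eta\xi^2)=\xi^2\Big(m\xi^{\sigma-2}-\frac{\eta}{2}\Big)<0
\quad\text{on }(0,\xi_1),
$$
and $2\eta<1<\alpha$. Lemma \ref{lem.comp} on $[0,\min\{\xi_0,\xi_1\}]$
gives $g\leq\eta\xi^2$, which excludes (A) and (B).

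(ii) Let $g_1=\xi^2(1-\theta)/4$ with $\theta=(\xi/\xi_0)^{\sigma-2}$. On
$(0,\xi_0)$,
\begin{align*}
\frac{16}{\xi^2}Lg_1&=(m-1)(1-\theta)\big(2-\sigma(\sigma-1)\theta\big)
+(2-\sigma\theta)^2-4(1+\theta)+16m\xi_0^{\sigma-2}\theta\\
&\geq2(m-1)+\big[16m\xi_0^{\sigma-2}-(m-1)(\sigma^2-\sigma+2)
-4(\sigma+1)\big]\theta>0.
\end{align*}
By Lemma \ref{lem.comp}, $g\geq g_1$. Thus
$\liminf_{\xi\to0}g/\xi^2\geq1/4>1/(2(m+1))$, which excludes (B) and (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.class}]
The first assertion follows from Propositions \ref{prop.uniq} and
\ref{prop.three}. Split $\Omega$ into three sets $\mathcal A$,
$\mathcal B$, $\mathcal C$ according to the behavior of the profile. By
continuous dependence and Lemma \ref{lem.test}(i), $\mathcal A$ and
$\mathcal C$ are open in $\Omega$. Consequently, \emph{if a path in
$\Omega$ starts in $\mathcal A$ and leaves it, its first point outside
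$\mathcal A$ belongs to $\mathcal B$}.

\textbf{Part (a)} is Lemma \ref{lem.test}(i) with $\xi_1=\xi_0$.
\textbf{Part (d)} follows from (a), because
$m\xi_{max}^{\sigma-2}=(\sigma-2)^{-2}$.

For \textbf{part (b)}, take $\sigma\leq14/5$ and $\xi_0=\xi_{max}$. The
left side of \eqref{testA} is $16/(\sigma-2)^2\geq25$, and the right side
is less than $\sigma^2+3\sigma+6<23$. So
$(\sigma,\xi_{max})\in\mathcal A$. As $\xi_0$ decreases we reach
$\mathcal C$, by (a), and hence we meet $\mathcal B$ on the way.

For \textbf{part (c)}, note that the path
$\sigma\mapsto(\sigma,\xi_{max}(\sigma))$ lies in $\mathcal A$ for
$\sigma\leq14/5$ and in $\mathcal C$ for large $\sigma$. Its first point
outside $\mathcal A$ lies in $\mathcal B$ and defines $\sigma_*$. Given
$\xi_0\leq\xi_{max}(\sigma_*)$, consider the path
$$
\sigma\longmapsto\big(\sigma,\min\{\xi_0,\xi_{max}(\sigma)\}\big),\qquad
2<\sigma\leq\sigma_*.
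$$
As $\sigma\to2$ we have $\xi_{max}(\sigma)\to\infty$, and the two sides of
\eqref{testA} tend to $16m$ and $4m+8$, respectively. Since $16m>4m+8$,
the path starts in $\mathcal A$. Its endpoint $(\sigma_*,\xi_0)$ is not in
$\mathcal A$, because $f(0)$ is nondecreasing in $\xi_0$ and vanishes at
$(\sigma_*,\xi_{max}(\sigma_*))$. So the path meets $\mathcal B$. It does
so at a point with second coordinate $\xi_0$, since
$(\sigma,\xi_{max}(\sigma))\in\mathcal A$ for $\sigma<\sigma_*$.
\end{proof}

\noindent\textbf{Remark.} For $\sigma$ close to $2$, \eqref{testA} holds
for all $\xi_0\geq1$, while $\xi_{max}(\sigma)$ is bounded for $\sigma$
away from $2$. The interface points of the profiles with behavior (B) are
therefore bounded uniformly in $\sigma$. Since $\xi_{max}(\sigma)$ is
unbounded, it cannot be evaluated at an arbitrary exponent in part (c).

\end{document}
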